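\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\title{Finiteness and intersections of compact center-stable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{partial hyperbolicity, repellers, center-stable submanifolds}
\subjclass{37D30, 37C70}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Es}{E^s}
\newcommand{\Ec}{E^c}
\newcommand{\Eu}{E^u}
\newcommand{\Ecu}{E^{cu}}
\newcommand{\Ecs}{E^{cs}}
\newcommand{\Ws}{W^s}
\newcommand{\Wu}{W^u}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qandq}{\quad\text{and}\quad}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
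\newtheorem{question}[equation]{Question}

\begin{document}

\begin{abstract}
We show that a partially hyperbolic diffeomorphism has only finitely many compact subsets tangent to its center-stable bundle, with a locally uniform bound, and only finitely many compact immersed center-stable submanifolds of each multiplicity. In every dimension greater than three, we construct a system with two intersecting center-stable tori and infinitely many immersed ones. This answers a question of Hammerlindl. We also show that compact center-stable hypersurfaces are pairwise disjoint when the center is one-dimensional.
\end{abstract}

\maketitle

\section{Introduction}

The stable and unstable bundles of a partially hyperbolic system are uniquely integrable \cite{HPS}. The center-stable bundle need not be integrable, and when it has integral manifolds they may touch or cross. They may also be compact, as Rodriguez Hertz, Rodriguez Hertz, and Ures discovered on the 3-torus \cite{HHUa}. Many further examples are now known \cite{HamA,HamC}.

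Hammerlindl proved that a system has only finitely many compact center-stable submanifolds and asked whether two of them can intersect \cite{HamB}. He showed that they cannot in dimension three, a fact used in the classification of three-dimensional systems with such submanifolds \cite{HP}. He also built a pair of intersecting tori, which he called a calzone, for a map that is partially hyperbolic on only part of the manifold.

In this paper, we extend the finiteness theorem from submanifolds to all compact sets tangent to the center-stable bundle, and we determine how much of it remains true for immersions. We then answer the question. Intersections occur robustly in every dimension from four upward. For hypersurfaces, they can occur exactly when the center has dimension at least two.

\section{Statement of results}

Let $M$ be a closed connected Riemannian manifold. We call a $C^1$ diffeomorphism $f:M\to M$ \emph{partially hyperbolic} if $Df$ preserves a continuous splitting $TM=\Es\oplus\Ec\oplus\Eu$ into non-zero bundles and
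\[
 \|Dfv^s\|<\|Dfv^c\|<\|Dfv^u\| \qandq \|Dfv^s\|<1<\|Dfv^u\|
\]
whenever $v^s,v^c,v^u$ are unit vectors of the respective bundles at a common point. Write $\Ws$ and $\Wu$ for the stable and unstable foliations, and put $\Ecs=\Ec\oplus\Es$ and $\Ecu=\Ec\oplus\Eu$. A \emph{compact $cs$-submanifold} is a closed connected embedded $C^1$ submanifold whose tangent bundle is $\Ecs$.

Call a non-empty compact set $K\subset M$ a \emph{$cs$-set} if
\begin{equation}\label{eq:tangent}
 \liminf_{t\to0^+}\ \tfrac1t\dist\big(\exp_x(tv),K\big)=0
 \quad\text{for all $x\in K$ and $v\in\Ecs(x)$.}
\end{equation}
This is Nagumo's tangency condition. It assumes no regularity or invariance of $K$ and no integrability of $\Ecs$. It holds for compact $cs$-submanifolds, for laminations tangent to $\Ecs$, and for every compact union of immersed integral manifolds of $\Ecs$.

\begin{thm}\label{thm:finite}
For every partially hyperbolic diffeomorphism $f$, there are a $C^1$ neighbourhood $\cU$ of $f$ and an integer $n_0$ such that each $g\in\cU$ has at most $n_0$ $cs$-sets. Each $cs$-set is periodic and is a repeller for an iterate of $g$.
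\end{thm}

\begin{cor}\label{cor:closures}
A foliation tangent to $\Ecs$, invariant or not, has finitely many closed saturated sets. Even if no such foliation exists, the complete immersed integral manifolds of $\Ecs$ have only finitely many different closures.
\end{cor}

An immersion is not determined by its image. A \emph{compact $cs$-immersion} is a $C^1$ immersion $i:N\to M$ of a closed connected manifold with $Di(T_xN)=\Ecs(i(x))$ for all $x$. Its \emph{multiplicity} is the largest number of preimages of a point. Two such immersions are \emph{equivalent} if they differ by a diffeomorphism of their domains.

\begin{thm}\label{thm:immersed}
For each $m$, a partially hyperbolic diffeomorphism $f$ has only finitely many compact $cs$-immersions of multiplicity at most $m$, up to equivalence. Every compact $cs$-immersion $i$ is equivalent to $f^k\circ i$ for some $k\ge1$.
\end{thm}

The case $m=1$ is \cite[Theorems 2.1 and 2.2]{HamB}. The next result shows that the bound on the multiplicity is needed even if covers are discarded. It also answers \cite[Question 2.6]{HamB}.

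\begin{thm}\label{thm:calzone}
Let $s,u\ge1$ and $c\ge2$. There is a $C^\infty$ partially hyperbolic diffeomorphism of $\bbT^{s+c+u}$, with $\Es,\Ec,\Eu$ of dimensions $s,c,u$, which has the following properties.
\begin{enumerate}
\item It has two distinct embedded center-stable tori which intersect, and so does every diffeomorphism $C^1$ close to it.
\item For each $m\ge1$, it has a compact $cs$-immersion of a torus which has multiplicity $m$ and does not factor through a non-trivial covering.
\end{enumerate}
\end{thm}

For hypersurfaces, the condition $c\ge2$ is necessary.

\begin{thm}\label{thm:disjoint}
If $f$ is partially hyperbolic and $\dim\Ec=\dim\Eu=1$, then its compact $cs$-submanifolds are pairwise disjoint.
\end{thm}

In dimension three this is \cite[Theorem 2.7]{HamB}, whose proof relies on 3-manifold topology. We prove the remaining cases by a different argument. The last two theorems together give the following.

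\begin{cor}
There is an $n$-dimensional partially hyperbolic system with two distinct intersecting compact $cs$-submanifolds if and only if $n\ge4$. There is one with bundles of dimensions $(s,c,1)$ if and only if $c\ge2$.
\end{cor}

We do not settle the remaining triples of dimensions.

\begin{question}
Can distinct compact $cs$-submanifolds intersect when $\dim\Ec=1$ and $\dim\Eu\ge2$?
\end{question}

Theorems \ref{thm:finite}, \ref{thm:immersed}, \ref{thm:calzone}, and \ref{thm:disjoint} are proved in sections \ref{sec:finite} to \ref{sec:disjoint}, in that order. The first two use only the splitting $\Ecs\oplus\Eu$, so they apply to weakly partially hyperbolic systems as well. Passing to $f^{-1}$ gives a center-unstable version of each statement.

\medskip

We end this section with related work. The use of compactness in the Hausdorff metric comes from \cite{HHUb,HamB}, and our counting argument resembles the proof that a compact metric space with a positively expansive homeomorphism is finite \cite{CK}. That an \emph{invariant} compact set saturated by a center-unstable foliation is an attractor is well known; see for instance \cite{DM}. A finiteness theorem of a different kind, for minimal $\Wu$-saturated sets of typical systems with one-dimensional center, is proved in \cite{CPS}. Our example combines the calzone of \cite[Section 6]{HamB} with the bundle switching of \cite{HHUa,HamA,HamC}. The new point is to open the calzone over a circle that is independent of the direction used for the switch. The proof of Theorem \ref{thm:disjoint} borrows from Dippolito's description of open saturated sets of foliations \cite{Dip}. Compact hypersurfaces in the setting of that theorem are also studied by Ures and Yu \cite{UY}, who consider their incompressibility and whether they can be leaves of an invariant foliation.

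\section{Finiteness}\label{sec:finite}

Let $d_u$ be distance along unstable leaves, taken to be infinite for points on different leaves, and let $\dist_u(y,K)=\inf_{x\in K}d_u(y,x)$. Define $d_s$ similarly. There is $\kappa<1$ such that $d_u(f^{-1}x,f^{-1}y)\le\kappa\, d_u(x,y)$.

For $y\in M$, use the chart $(a,b)\mapsto\exp_y(a+b)$, where $a\in\Ecs(y)$, $b\in\Eu(y)$, and $|a|,|b|\le\delta$. If $\delta$ is small, these charts are uniformly bi-Lipschitz. Moreover, in each chart, $\Ecs$ and $\Eu$ are graphs of slope at most $\frac1{20}$ over the first and second factors respectively. The splitting depends continuously on the diffeomorphism. Hence, for all $g$ in a $C^1$ neighbourhood $\cU$ of $f$, the bundles of $g$ have slope at most $\frac1{10}$ in these same charts.

\begin{lemma}\label{lemma:near}
There are $r>0$ and $C>1$ such that for every $g\in\cU$, every $cs$-set $K$ of $g$, and every $y\in M$,
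\[
 \dist(y,K)<r\quad\Longrightarrow\quad\dist_u(y,K)\le C\dist(y,K).
\]
\end{lemma}

\begin{proof}
In the chart at $y$, the unstable plaque through $y$ is a graph $a=\phi(b)$ with $\phi(0)=0$ and $\|D\phi\|\le\frac1{10}$. The Lipschitz function
\[
 F(a,b)=|a-\phi(b)|+|b|
\]
lies between $|a|+\frac9{10}|b|$ and $|a|+\frac{11}{10}|b|$. If $r$ is small, its minimum over the points of $K$ in the chart is therefore attained at an interior point $(a,b)$, and is at most a uniform multiple of $\dist(y,K)$.

Suppose $a\ne\phi(b)$. Let $v$ be the vector of $\Ecs$ at $(a,b)$ whose first component is the unit vector pointing from $a$ to $\phi(b)$. The one-sided derivative of $F$ along $v$ is at most $-1+\frac1{100}+\frac1{10}<0$. By \eqref{eq:tangent}, $K$ contains points $(a,b)+t_jv+o(t_j)$ with $t_j\to0^+$, and this contradicts minimality. So $(a,b)$ lies on the plaque and $|b|=F(a,b)$, which gives the estimate.
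\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Cover $M$ by $k$ sets of diameter less than $r$, and put $n_0=2^k$. These choices do not depend on $g\in\cU$, so it is enough to give the argument for $f$. Note that $f$ permutes the $cs$-sets.

Suppose $K_0,\dots,K_{n_0}$ are distinct $cs$-sets. For each $n\ge0$, there are $i\ne j$ such that $f^n(K_i)$ and $f^n(K_j)$ meet exactly the same members of the cover. By Lemma \ref{lemma:near}, each point of one is within unstable distance $Cr$ of the other. Applying $f^{-n}$ shows that the Hausdorff distance between $K_i$ and $K_j$ is at most $Cr\kappa^n$. This is impossible for large $n$.

So there are at most $n_0$ $cs$-sets, and each is periodic. If $f^n(K)=K$ and $n>0$, then $f^{-n}$ maps the $r$-neighbourhood of $K$ into its $Cr\kappa^n$-neighbourhood. Letting $n$ run through the multiples of the period shows that $K$ is a repeller.
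\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closures}]
A non-empty closed saturated set is a $cs$-set. Now let $S$ be a complete immersed integral manifold. In the chart at any $x\in S$, it contains a graph over the whole disc $|a|\le\delta$. As $\Ecs$ is uniformly continuous, $\dist(\exp_x(tv),S)=o(t)$ uniformly over $x\in S$ and unit vectors $v\in\Ecs(x)$. This estimate passes to the closure of $S$, which is therefore a $cs$-set.
\end{proof}

We record one more consequence of Lemma \ref{lemma:near} for later use.

\begin{lemma}\label{lemma:saturated}
A $cs$-set $K$ is a union of stable leaves. The set $\Wu(K)$ is open, and $\dist_u(\cdot,K)$ is locally bounded on it.
\end{lemma}

\begin{proof}
If $y\in\Ws(K)$, then $\dist(f^ny,f^nK)<r$ for all large $n$. Thus $\dist_u(y,K)\le Cr\kappa^n$ for all large $n$, and $y\in K$. If $y\in\Wu(K)$, then $\dist(f^{-n}y,f^{-n}K)<r$ for some $n$. This inequality holds on a neighbourhood of $y$, and Lemma \ref{lemma:near} bounds $\dist_u(\cdot,K)$ there.
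\end{proof}

\section{Immersed submanifolds}\label{sec:immersed}

Let $d=\dim\Ecs$, and give the domain of each compact $cs$-immersion $j:N'\to M$ the pulled-back metric. For $x'\in N'$, the sheet of $j$ through $x'$ is a graph of slope at most $\frac1{10}$ over the disc $|a|\le\delta$ in the chart at $j(x')$. Nearby unstable plaques are graphs of slope at most $\frac1{10}$ over the other factor. Hence there are $r_1>0$ and $C_1>1$, independent of $j$ and $x'$, with the following properties.
\begin{enumerate}
\item[(a)] For each $y\in M$, at most one $z\in B(x',r_1)$ satisfies $d_u(y,j(z))<r_1$.
\item[(b)] If $d(y,j(x'))<r_1/C_1$, such a point $z$ exists and depends continuously on $y$. Both $d(x',z)$ and $d_u(y,j(z))$ are at most $C_1d(y,j(x'))$.
\item[(c)] For $\tau<r_1$, the ball $B(x',\tau)$ has volume at least $\tau^d/C_1$.
\end{enumerate}

\begin{lemma}\label{lemma:types}
The compact $cs$-immersions of multiplicity at most $m$ can be divided into finitely many types so that, if $i:N\to M$ and $j:N'\to M$ have the same type, there is a homeomorphism $h:N\to N'$ with $d_u(i(x),jh(x))<r_1$ for all $x$.
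\end{lemma}

\begin{proof}
By Theorem \ref{thm:finite}, there are finitely many possible images, and each has finite $d$-dimensional Hausdorff measure. By the area formula, the volumes of the domains are bounded in terms of $m$.

Put $\tau=r_1/(20C_1)$ and fix a finite partition of $M$ into sets of diameter less than $\tau$. For each $i:N\to M$, choose a maximal $\tau$-separated set $x_1,\dots,x_k$ in $N$. By (c), $k$ is uniformly bounded. As $N$ is connected, so is its diameter. The \emph{type} of $i$ records $k$, the partition element containing each $i(x_a)$, and the integer part of each $d(x_a,x_b)/\tau$. There are finitely many types.

Suppose $j:N'\to M$ has the same type, with chosen points $x'_a$. If $x\in B(x_a,\tau)$, then $d(i(x),j(x'_a))<2\tau$. So (b) gives a point $h(x)\in B(x'_a,2C_1\tau)$ with $d_u(i(x),jh(x))<2C_1\tau$. If also $x\in B(x_b,\tau)$, then $d(x'_a,x'_b)<3\tau$, and (a) shows that both choices give the same point. Thus $h$ is well defined and continuous.

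Define $h':N'\to N$ in the same way. If $x\in B(x_a,\tau)$ and $h(x)\in B(x'_b,\tau)$, then $d(x_a,x_b)<(2C_1+2)\tau$. Hence $x$ and $h'h(x)$ both lie in $B(x_a,r_1)$, and their images under $i$ are within unstable distance $4C_1\tau$. By (a), $h'h$ is the identity. By symmetry, so is $hh'$.
\end{proof}

\begin{lemma}\label{lemma:limit}
If $h_n:N\to N'$ are homeomorphisms and $j\circ h_n\to i$ uniformly, then $i$ and $j$ are equivalent.
\end{lemma}

\begin{proof}
As $j$ is locally injective, for each small $\ep>0$ there is $\eta>0$ such that $d(x',y')=\ep$ implies $d(j(x'),j(y'))\ge\eta$. Once $j\circ h_n$ is within $\eta/4$ of $i$, the connected set $h_n(B(x,\eta/2))$ misses the sphere of radius $\ep$ about $h_n(x)$, and so lies inside it. Thus $\{h_n\}$ is equicontinuous, and likewise $\{h_n^{-1}\}$. A subsequence converges to a homeomorphism $h$ with $j\circ h=i$. Since $i$ and $j$ are $C^1$ immersions, $h$ is a diffeomorphism.
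\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:immersed}]
Take a finite list of immersions of multiplicity at most $m$ which is longer than the number of types. Composition with $f$ preserves multiplicity. So two entries $i$ and $j$ of the list are such that $f^n\circ i$ and $f^n\circ j$ have the same type for infinitely many $n\ge0$. For these $n$, Lemma \ref{lemma:types} gives homeomorphisms $h_n$ with $d_u(i(x),jh_n(x))<r_1\kappa^n$. By Lemma \ref{lemma:limit}, $i$ and $j$ are equivalent. This proves finiteness. Periodicity follows because $f$ permutes the equivalence classes.
\end{proof}

\section{A global calzone}\label{sec:calzone}

This section proves Theorem \ref{thm:calzone}. We construct a system with center-\emph{unstable} tori. As $s$ and $u$ are arbitrary, taking the inverse then gives the theorem. The reader may wish to keep in mind the four-dimensional case, in which the coordinate $y'$ below is absent.

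For $k\ge2$, the polynomial $X^k-X^{k-1}-\dots-1$ has one root greater than one and all other roots inside the unit circle \cite{Bra}. Taking powers of companion matrices and of their inverses, we obtain the following.
\begin{itemize}
\item A matrix $B\in GL(s,\bbZ)$ and an invariant splitting $\bbR^s=\bbR v\oplus V'$, where $Bv=\lam v$ with $\lam\ge1$, and $B'=B|_{V'}$ has norm at most $\frac14$. If $s=1$, take $B=\lam=1$ and $V'=0$.
\item A matrix $A\in GL(u+1,\bbZ)$ and an invariant splitting $\bbR^{u+1}=\bbR e\oplus E^u_A$, where $Ae=\mu e$ with $0<\mu<\frac14$, and all eigenvalues on $E^u_A$ have modulus greater than $10\lam$.
\end{itemize}
Put $\ep=\mu/4$. Write points of $\bbT^s$ near zero as $t=yv+y'$ with $y\in\bbR$ and $y'\in V'$. Rescale $v$ and the norm of $V'$ so that the box $|y|\le6$, $|y'|\le3$ embeds in $\bbT^s$.

Let $g$ be a smooth diffeomorphism of $S^1$ with $\frac12\le g'\le2$ and exactly two fixed points, a sink $p$ and a source $q$. Let $\alpha:S^1\to[0,1]$ be smooth, equal to $0$ near $p$ and to $1$ near $q$. Choose smooth odd functions $\beta_0,\beta_1:\bbR\to\bbR$ such that
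\begin{enumerate}
\item $0<\beta_i'\le10\lam$ everywhere, and $\beta_i'\ge\frac12$ on $[3,\infty)$;
\item $\beta_i(y)=y/2$ on $[3,4]$, and $\beta_i(y)=\lam y$ on $[5,\infty)$;
\item $\beta_0(y)<y$ on $(0,3]$, and $\beta_0'(0)=\ep$; and
\item $\beta_1(y)>y$ on $(0,1)$, $\beta_1(y)<y$ on $(1,3]$, $\beta_1'(0)=2$, and $\beta_1'(1)=\ep$.
\end{enumerate}
Let $\chi:V'\to[0,1]$ be smooth, equal to $1$ for $|y'|\le1$ and to $0$ for $|y'|\ge2$. Define
\[
 \beta(x,y)=(1-\alpha(x))\beta_0(y)+\alpha(x)\beta_1(y),
 \qquad
 \rho(x,t)=\chi(y')\big(\beta(x,y)-\lam y\big),
\]
and extend $\rho$ by zero to $S^1\times\bbT^s$.

Let $Q=\{|y|<4,\ |y'|<1\}\subset\bbT^s$. Let $\psi$ be a smooth diffeomorphism of $\bbT^s$, compactly supported in $Q$, which preserves $y$, does not increase $|y'|$, and equals $(y,y')\mapsto(y,\ep y')$ near $[-1,1]\times\{0\}$. Such a map is given by the flow of a cut-off radial vector field in $y'$. Define
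\[
 h(x,t)=\big(g(x),\ B\psi(t)+\rho(x,t)v\big)
\]
on $S^1\times\bbT^s$, and define $f$ on $M=S^1\times\bbT^s\times\bbT^{u+1}\times\bbT^{c-2}$ by
\[
 f(x,t,z,z')=\big(h(x,t),\ Az-\rho(x,t)e,\ z'\big).
\]
The dynamics is governed by the function
\[
 a=\lam+\partial_y\rho=\chi\,\partial_y\beta+(1-\chi)\lam,
\]
which takes values in $(0,10\lam]$. As $\rho(x,\psi(t))=\rho(x,t)$, the map $h$ is $\mathrm{id}\times\psi$ followed by $(x,t)\mapsto(g(x),Bt+\rho(x,t)v)$. The latter has non-zero Jacobian $g'a\det B'$ and is homotopic to $g\times B$, so it is a covering of degree $\pm1$. Hence $h$ and $f$ are diffeomorphisms.

On $U=S^1\times Q$, the map $h$ sends $(x,y)$ to $(g(x),\beta(x,y))$ and divides $|y'|$ by at least four. Thus $h(U)\subset U$, and every forward orbit in $U$ converges to one of the fixed points
\[
 (p,0,0),\qquad(q,1,0),\qquad(q,-1,0),\qquad(q,0,0).
\]
We have $a=\ep$ at the first three and $a=2$ at the last. Moreover, for $\xi\in S^1\times\bbT^s$,
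\begin{equation}\label{eq:small}
 a(\xi)<\tfrac12\quad\Longrightarrow\quad h(\xi)\in U.
\end{equation}
Indeed, $a<\frac12$ forces $|y|<3$, $|y'|<2$, and $(1-\chi)\lam<\frac12$. The new $y$-coordinate $\chi\beta+(1-\chi)\lam y$ then has modulus less than $3$, and the new $y'$-coordinate has norm at most $\frac12$.

Let $\cB$ be the set of points whose forward $h$-orbit meets $U\setminus\{x=q,\ y=0\}$. It is open and invariant. For $k\ge0$, define positive continuous functions
\[
 a_k=\prod_{j=0}^{k-1}a\circ h^j
 \qandq
 \sigma_k=(\lam-\mu)\mu^{-k-1}a_k.
\]

\begin{lemma}\label{lemma:series}
The series $\sigma=\sum_k\sigma_k$ converges locally uniformly on $\cB$ and diverges at every other point.
\end{lemma}

\begin{proof}
If $\xi\notin\cB$ and $a(\xi)<\frac12$, then \eqref{eq:small} shows that $a=2$ at all later points of the orbit. So an orbit outside $\cB$ has at most one point with $a<\frac12$. As $\mu<\frac14$, the series diverges.

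For convergence, it suffices to work near a point of $U$ with $x\ne q$ or $y\ne0$. Choose arcs $I_q$ and $I_p$ about $q$ and $p$ on which $\alpha$ is constant, with $g(I_q)\supset I_q$ and $g(I_p)\subset I_p$. An orbit spends an initial stretch of time over $I_q$, then a bounded number of steps over neither arc, and any remaining time over $I_p$.

Over $I_p$, the $y$-coordinate is iterated by $\beta_0$, so $a<2\ep$ with a bounded number of exceptions. If $x\ne q$, the length of the initial stretch is locally bounded. If $y\ne0$, the $\beta_1$-orbit of $y$ tends to $\pm1$, and the number of steps of the initial stretch with $a\ge2\ep$ is locally bounded. In both cases, $a_k=O((2\ep)^k)$ locally uniformly, and $2\ep<\mu$.
\end{proof}

The constant bundle $P=\bbR^s\oplus\bbR e$ is $Df$-invariant, and $Df|_P$ depends only on $\xi=(x,t)$. We find the stable bundle as a field of hyperplanes in $P$. Regard $dy$ and $dy'$ as linear maps on $P$ which vanish on $e$. Let $dw$ be the linear form on $P$ with $dw(e)=dw(v)=1$ and $dw(V')=0$. The two occurrences of $\rho$ in the definition of $f$ cancel in $dw$, so that on $P$
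\begin{equation}\label{eq:forms}
 f^*dw=\mu\,dw+(\lam-\mu)\,dy
 \qandq
 f^*dy=a\,dy+\partial_{y'}\rho\,dy'.
\end{equation}

\begin{lemma}\label{lemma:theta}
On $P$, we have $(f^k)^*dy=a_k\theta_k$, where $\theta_k=dy+b_k\,dy'$ and the continuous functions $b_k:S^1\times\bbT^s\to(V')^*$ converge uniformly. The limit $\theta=\lim\theta_k$ satisfies $f^*\theta=a\theta$.
\end{lemma}

\begin{proof}
Define $b_0=0$ and
\[
 b_{k+1}(\xi)=\frac{\partial_{y'}\rho(\xi)+b_k(h\xi)B'}{a(\xi)}.
\]
On the forward invariant set $U$, we have $\partial_{y'}\rho=0$, so every $b_k$ vanishes there. Outside $U$, we have $f^*dy'=B'dy'$. In both cases, \eqref{eq:forms} gives $f^*\theta_k=a\theta_{k+1}$, and the formula follows by induction.

For $k\ge1$, the difference $b_{k+1}-b_k$ vanishes at $\xi$ if $h(\xi)\in U$. Otherwise $a(\xi)\ge\frac12$ by \eqref{eq:small}. As $\|B'\|\le\frac14$, this shows that
\[
 \sup|b_{k+1}-b_k|\le\tfrac12\sup|b_k-b_{k-1}|.\qedhere
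\]
\end{proof}

Over $\cB$, define the form
\[
 \omega=dw+\sum_{k\ge0}\sigma_k\theta_k
 =dw+(\lam-\mu)\sum_{k\ge0}\mu^{-k-1}(f^k)^*dy.
\]
It is continuous and satisfies $\omega(e)=1$. By \eqref{eq:forms}, $f^*\omega=\mu\omega$. Let $E\subset P$ be the kernel of $\omega$ over $\cB$ and the kernel of $\theta$ elsewhere. This is an invariant field of $s$-dimensional subspaces.

\begin{lemma}
The bundle $E$ is continuous.
\end{lemma}

\begin{proof}
We need only consider points $\xi\in\cB$ tending to a point $\xi_0\notin\cB$. By Lemma \ref{lemma:series} and the continuity of the partial sums, $\sigma(\xi)\to\infty$. Write
\[
 \frac\omega\sigma=\frac{dw}\sigma+\theta+\sum_{k\ge0}\frac{\sigma_k}\sigma(\theta_k-\theta).
\]
The weights $\sigma_k/\sigma$ are positive and sum to one, and each tends to zero as $\xi\to\xi_0$. Since $\theta_k\to\theta$ uniformly, the last sum tends to zero. So $\omega/\sigma$ tends to the non-zero form $\theta(\xi_0)$.
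\end{proof}

To obtain domination, we use the semi-uniform subadditive ergodic theorem \cite{Sch,SS}. It states that if $\{\varphi_n\}$ is a subadditive sequence of continuous functions over a continuous map of a compact metric space, and $\lim\frac1n\int\varphi_n\,d\nu<0$ for every ergodic measure $\nu$, then $\lim\frac1n\max\varphi_n<0$.

\begin{lemma}
An iterate of $f$ is partially hyperbolic with $\Es=E$ and $\Eu=E^u_A$.
\end{lemma}

\begin{proof}
Let $F=TS^1\oplus P\oplus T\bbT^{c-2}$. The splitting $TM=F\oplus E^u_A$ and the flag $E\subset P\subset F$ are invariant. Consider an ergodic measure of $f$. Its Lyapunov exponents on $F/P$ lie in $[-\log2,\log2]$. Its projection $\nu$ to $S^1\times\bbT^s$ either gives no mass to $U$ or is supported on one of the four fixed points.

Suppose $\nu$ is supported on one of the three fixed points in $\cB$. Then $P=E\oplus\bbR e$. The exponents on $E\cong P/\bbR e$ are at most $\log\ep$, and the exponent on $P/E$ is $\log\mu$.

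In all other cases, $\nu(\cB)=0$, and almost everywhere $E=\ker\theta$ and $a\ge\frac12$. Here $e\in E$, and $dy'$ identifies the action on $E/\bbR e$ with $B'$, or with $\ep B'$ at $(q,0,0)$. So the exponents on $E$ are at most $\log\frac14$. The exponent on $P/E$ is $\int\log a\,d\nu\ge\log\frac12$.

Thus the exponents on $E$ are always negative and smaller than those on $F/E$. The exponents on $F$ are at most $\log(10\lam)$, and so are smaller than those on $E^u_A$. By the theorem quoted above, the three quantities
\[
 \|Df^n|_E\|,\qquad
 \|Df^n|_E\|\,\|(Df^n|_{F/E})^{-1}\|,\qquad
 \|Df^n|_F\|\,\|A^{-n}|_{E^u_A}\|
\]
tend to zero uniformly. Because of the second, an iterate of $Df$ acts as a contraction on the affine space of continuous complements of $E$ in $F$. Its fixed point is a $Df$-invariant bundle $\Ec\cong F/E$ of dimension $c$. The required inequalities then hold for every large iterate.
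\end{proof}

We now find the tori. There is a unique function $\phi:S^1\setminus\{p\}\to(0,4)$ which equals $1$ near $q$ and satisfies $\phi(g(x))=\beta(x,\phi(x))$, and it is smooth. Near $p$, this equation reads $\phi(g(x))=\beta_0(\phi(x))$, so $\phi(x)\to0$ as $x\to p$. Differentiating gives $|\phi'(g(x))|\le4\ep|\phi'(x)|$ near $p$, so $\phi'(x)\to0$ as well. Hence $\phi$ extends to a $C^1$ function with $\phi(p)=\phi'(p)=0$. The sets
\[
 T_\pm=\{y=\pm\phi(x),\ y'=0\}\subset M
\]
are distinct invariant $C^1$ tori of codimension $s$. They intersect in $\{x=p,\ t=0\}$.

Both tori lie over $\cB$, and their tangent spaces meet $P$ in $\bbR e$. As $\omega(e)=1$, these tangent spaces are complementary to $\Es$. By domination, $\Ecu$ is the only continuous invariant complement of $\Es$ over a compact invariant set. So $T_+$ and $T_-$ are tangent to $\Ecu$.

\begin{proof}[Proof of Theorem \ref{thm:calzone}]
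Replace $f$ by a partially hyperbolic iterate. The tori $T_\pm$ are normally hyperbolic. So every $\tilde f$ that is $C^1$ close to $f$ has invariant tori $\tilde T_\pm$ that are $C^1$ close to $T_\pm$ \cite[Theorem 4.1]{HPS}. They are distinct and transverse to the stable bundle of $\tilde f$, and hence tangent to its center-unstable bundle. Some point of $\tilde T_+$ is close to $\tilde T_-$. By Lemma \ref{lemma:near} applied to the inverse, this point lies on a stable leaf through $\tilde T_-$. Its $\omega$-limit set is then contained in both tori. This proves item (1).

For item (2), write $S^1=\bbR/\bbZ$ with $p=0$. Define $\phi_m$ on $\bbR/m\bbZ$ to be $\phi$ on $[0,1]$ and $-\phi$ on $[1,m]$. This is a $C^1$ function, and
\[
 (x,z,z')\mapsto\big(x\bmod1,\ \phi_m(x)v,\ z,\ z'\big)
\]
is an immersion of a torus tangent to $\Ecu$. Its multiplicity is $m$, attained on $T_+\cap T_-$. Points of $T_+\setminus T_-$ have exactly one preimage, so it does not factor through a non-trivial covering.
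\end{proof}

\section{Disjoint hypersurfaces}\label{sec:disjoint}

We now prove Theorem \ref{thm:disjoint}. By \cite[Theorem 2.7]{HamB}, we may assume $\dim\Es\ge2$. The idea is that the region between two intersecting hypersurfaces becomes thin far out along stable leaves. These leaves have only one end, and this forces the thick part of the region to stay within a bounded stable distance of a two-dimensional disc. An unstable ray trapped in the thick part then gives a contradiction of Poincar\'e--Bendixson type.

Suppose $S\ne T$ are compact $cs$-submanifolds and $K=S\cap T$ is non-empty. Lift an iterate of $f$ to a finite cover on which $\Ec$ and $\Eu$ are oriented, and replace $S$ and $T$ by components of their preimages through a common point. By Theorem \ref{thm:finite}, we may pass to a further iterate and assume both are invariant. By Lemma \ref{lemma:saturated}, each of $S$, $T$, and $K$ is a union of stable leaves.

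\begin{lemma}\label{lemma:point}
Each unstable leaf meets $S$ at most once, and there is a point $p\in S\setminus\Wu(T)$.
\end{lemma}

\begin{proof}
By transversality and compactness, $d_u$ has a positive lower bound on pairs of distinct points of $S$. Backward iteration then proves the first claim. If $S\subset\Wu(T)$, then $\dist_u(\cdot,T)$ is bounded on $S$ by Lemma \ref{lemma:saturated}. By invariance, its supremum is zero. Then $S$ is an open and closed subset of $T$, and $S=T$.
\end{proof}

Fix such a point $p$, and let $G$ be the component of $S\setminus K$ containing it. Choose smooth vector fields $X$ and $Y$ close to unit vector fields spanning $\Ec$ and $\Eu$. For a small $\delta>0$, define squares
\[
 \Delta_x=\{\exp_x(\xi X+\eta Y):|\xi|,|\eta|\le\delta\}
\]
with coordinates $(\xi,\eta)$. These are transverse to $\Es$, and $\Ecs$ cuts each of them in a continuous line field $d\eta=m\,d\xi$ with $|m|<\frac12$. Take $\delta$ small enough that for each $x\in K$ the square $\Delta_x$ lies in $\Wu(T)$, and meets $S$ and $T$ exactly in the graphs of functions $s_x$ and $t_x$ on $[-\delta,\delta]$ which vanish at zero.

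If $x'$ is close to $x$, sliding along stable plaques embeds the subsquare $|\xi|,|\eta|\le\frac34\delta$ of $\Delta_x$ into $\Delta_{x'}$. In coordinates, this embedding tends uniformly to the identity as $d(x,x')\to0$. For $x,x'\in K$, it respects the two graphs and the left-to-right order on each. For $x\in K$, define
\[
 b(x)=\sup\{\xi\in[0,\delta]: s_x\ne t_x\text{ at every point of }(0,\xi)\},
\]
and let $J_x$ be the graph of $s_x$ over $(0,b(x))$.

The set $G$ is a union of stable leaves and accumulates at some $x'\in K$. It therefore contains a component of $(S\cap\Delta_{x'})\setminus K$ with an endpoint $x\in K$ as close to $x'$ as we like. Slide this arc to $\Delta_x$. After replacing $X$ by $-X$ if necessary, we find that $\varnothing\ne J_x\subset G$. Sliding along the leaf $L=\Ws(x)$ shows that the same holds at every point of $L$.

\begin{lemma}\label{lemma:thin}
As $x$ tends to infinity in $L$, $b(x)$ tends to zero.
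\end{lemma}

\begin{proof}
If not, there are $\ep>0$ and points $x_n\in L$, pairwise far apart in $L$, such that $b(x_n)\ge\ep$ and $x_n$ converges in $M$ to some $x\in K$. Sliding the $x_n$ to $\Delta_x$ gives distinct points on the graph of $s_x$ which tend to $x$. Choose large $n$ and $n'$ such that the image of $x_{n'}$ lies to the right of the image of $x_n$. Sliding both to $\Delta_{x_n}$ produces a point of $K$ with $0<\xi<\ep$. This contradicts $b(x_n)\ge\ep$.
\end{proof}

The leaf $L$ is exhausted by closed $C^1$ discs, namely preimages of small round stable discs under iterates of $f$. Let $L_0$ be the complement of the interior of one such disc, chosen so large that $b<\delta/4$ on $L_0$. As $\dim L\ge2$, both $L_0$ and $\partial L_0$ are connected. For $x\in L_0$, the graphs of $s_x$ and $t_x$ over $[0,b(x)]$ form a Jordan curve in $S\cup T$, which bounds a closed disc $D_x\subset\Delta_x$. Fix $x_0\in\partial L_0$ and write $\Delta$, $D$, and $J$ for $\Delta_{x_0}$, $D_{x_0}$, and $J_{x_0}$.

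\begin{lemma}\label{lemma:product}
There is a continuous map $\Psi:L_0\times D\to\Wu(T)$ such that
\begin{enumerate}
\item $\Psi(x,\cdot)$ is a homeomorphism from $D$ to $D_x$, and is the identity for $x=x_0$; and
\item $\Psi_y=\Psi(\cdot,y)$ is a $C^1$ local diffeomorphism from $L_0$ into $\Ws(y)$, and its derivative and the inverse of its derivative are bounded uniformly in $x$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ and $x'$ are close in $L_0$, sliding maps $\partial D_x$ onto $\partial D_{x'}$, and hence maps $D_x$ onto $D_{x'}$. So each path in $L_0$ defines a holonomy homeomorphism between the discs at its ends.

Consider the holonomy of a loop based at $x_0$. Its set of fixed points is closed in $D$ and contains $x_0$. A fixed point traces out a closed loop in its own stable leaf. That leaf is simply connected, so the holonomy is the identity near the fixed point. As $D$ is connected, the holonomy is the identity on all of $D$. We may therefore define $\Psi(x,\cdot)$ as the holonomy along any path in $L_0$ from $x_0$ to $x$.

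For small $\delta$, the map $(x,\xi,\eta)\mapsto\exp_x(\xi X+\eta Y)$ on $L\times[-\delta,\delta]^2$ is a local diffeomorphism with uniform bounds on its derivative and inverse derivative. It pulls stable leaves back to local $C^1$ graphs over $L$ of bounded slope. This gives item (2).
\end{proof}

\begin{lemma}\label{lemma:core}
There is $R>0$ such that, for all $y\in D$, every point of $\Ws(y)\setminus\Psi_y(L_0)$ is within stable distance $R$ of $y$.
\end{lemma}

\begin{proof}
The set $\Psi_y(\partial L_0)$ is within a uniformly bounded stable distance of $y$. So there is $n$, independent of $y$, such that it lies in the preimage $Q_y$ under $f^n$ of a small closed round stable disc about $f^n(y)$. Choose $R$ so that every $Q_y$ is within stable distance $R$ of $y$.

As $L_0$ is complete, a $C^1$ path in $\Ws(y)$ starting at $\Psi_y(x)$ can be lifted through $\Psi_y$ until the lift reaches $\partial L_0$. Lifting changes length by a bounded factor. Taking $x$ far from $\partial L_0$ shows that $\Psi_y(L_0)$ contains stable balls of arbitrarily large radius, and so it meets $\Ws(y)\setminus Q_y$. This last set is connected because $\dim\Es\ge2$, and the lift of a path in it never reaches $\partial L_0$. Hence it is contained in $\Psi_y(L_0)$.
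\end{proof}

\begin{lemma}
The point $p$ lies on the stable leaf of some $y_0\in J$.
\end{lemma}

\begin{proof}
The set $\Ws(J)$ is non-empty and open in $G$, so it suffices to show that it is closed in $G$. Suppose $y_n\in J$ and $p_n\in\Ws(y_n)$, and that $p_n\to p'\in G$.

If $d_s(p_n,y_n)\to\infty$, then Lemmas \ref{lemma:product} and \ref{lemma:core} give $p_n=\Psi(x_n,y_n)$ with $x_n$ tending to infinity in $L$. By Lemma \ref{lemma:thin}, $p'\in K$, which is impossible. So $d_s(p_n,y_n)$ is bounded along a subsequence, and $p'\in\Ws(y)$ for some $y$ in the closure of $J$. The endpoints of $J$ lie in $K$, and so $y\in J$.
\end{proof}

\begin{lemma}\label{lemma:ray}
There are a unit speed unstable ray $\gamma:[0,\infty)\to\Wu(p)$ with $\gamma(0)=p$ and a continuous path $y:[0,\infty)\to D$ such that $d_s(\gamma(\tau),y(\tau))\le R$ for all $\tau$.
\end{lemma}

\begin{proof}
Stable holonomy projects a neighbourhood of $p$ to $\Delta$. It sends $p$ to $y_0$ and the two local sides of $S$ to the two local sides of $J$. One of the latter lies in $D$. Let $\gamma$ be the ray that leaves $p$ on the corresponding side, and for small $\tau$ let $y(\tau)$ be the projection of $\gamma(\tau)$.

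The ray avoids $\Wu(T)$, and hence avoids the image of $\Psi$. By Lemma \ref{lemma:core}, the bound $R$ therefore holds whenever $y(\tau)\in D\cap\Ws(\gamma(\tau))$. Holonomy to $\Delta$ along a stable path of length at most $R$ ending in $D$ is defined on a neighbourhood of uniform size. So, from any time $\tau>0$ with $y(\tau)\in D$, the path $y$ can be continued in $\Delta$ for a fixed length of time, keeping $y(\tau)\in\Ws(\gamma(\tau))$. By Lemma \ref{lemma:point}, $\gamma(\tau)\notin S\cup T$ for $\tau>0$. Since $S\cup T$ is a union of stable leaves, the continuation never meets $\partial D$, and so it stays in $D$. Repeating this step defines $y$ for all time.
\end{proof}

The path $y$ is merely continuous. We use the dynamics to replace it by a differentiable one.

\begin{lemma}\label{lemma:curve}
There is a $C^1$ curve $\zeta:[0,\infty)\to D$ whose velocity is bounded and stays a definite distance away from $\Ecs$.
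\end{lemma}

\begin{proof}
Let $\gamma_n$ be $f^n\circ\gamma$ parameterized by arc length, and let $y_n$ be the corresponding reparameterization of $f^n\circ y$. As $n\to\infty$, the distance $d(\gamma_n(\tau),y_n(\tau))$ tends to zero uniformly in $\tau$, and the tangent planes of $f^n(\Delta)$ tend uniformly to $\Ecu$.

Consider only times $\tau\ge2Cr$. The ray $\gamma_n$ avoids $\Wu(T)$, and its leaf meets $S$ only at $\gamma_n(0)$. By Lemma \ref{lemma:near}, $\dist(\gamma_n(\tau),S\cup T)\ge r$. So for large $n$, the intrinsic ball of radius $r/2$ about $y_n(\tau)$ in $f^n(\Delta)$ is contained in $f^n(D)$. In particular, near $y_n(\tau)$, the surface $f^n(D)$ contains a graph of small slope over a disc of uniform size in $\Ecu$.

Fix a smooth bundle $\hat E$ complementary to $\Ecu$, and define $\Theta(z,v)=\exp_z(v)$ for $z\in f^n(D)$ and $v\in\hat E(z)$. On a neighbourhood of $(y_n(\tau),0)$ whose size is independent of $\tau$ and of large $n$, the derivative of $\Theta$ is close in local coordinates to the sum map $\Ecu\oplus\hat E\to TM$. By the inverse function theorem, this neighbourhood contains a unique point $(z_n(\tau),v_n(\tau))$ mapped to $\gamma_n(\tau)$, and its distance from $(y_n(\tau),0)$ tends uniformly to zero.

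Uniqueness and the continuity of $y_n$ imply that $z_n$ is a $C^1$ curve in $f^n(D)$. Since $\gamma_n'\in\Eu\subset\Ecu$, the distance between $z_n'(\tau)$ and the unit vector $\gamma_n'(\tau)$ tends uniformly to zero. Fix $n$ so large that $z_n'$ is bounded and stays a definite distance away from $\Ecs$. As $Df^{-n}$ preserves $\Ecs$, the curve $\zeta(\tau)=f^{-n}z_n(\tau+2Cr)$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disjoint}]
Write $\zeta=(\xi,\eta)$ in the coordinates of $\Delta$. By Lemma \ref{lemma:curve}, $\xi'$ is bounded and $\eta'-m\xi'$ is bounded away from zero. Approximate $m$ on $\Delta$ by a smooth compactly supported function $\hat m$ on $\bbR^2$, so closely that $\eta'-\hat m\xi'$ is also bounded away from zero. By continuity, this expression has constant sign.

Let $H(\xi,\eta)$ be the value at $\xi=0$ of the solution of $d\eta/d\xi=\hat m$ through $(\xi,\eta)$. Then $H$ is smooth, $\partial_\eta H>0$, and
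\[
 dH=\partial_\eta H\,(d\eta-\hat m\,d\xi).
\]
So the derivative of $H\circ\zeta$ has constant sign and is bounded away from zero. Hence $H\circ\zeta$ is unbounded. This is impossible, because $\zeta$ stays in the compact disc $D$.
\end{proof}

\end{document}
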